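# Range of validity of trap-size scaling in the 1D Bose-Hubbard model, at and off equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $N$ bosons described by the one-dimensional Bose-Hubbard model, with any fixed repulsion $U>0$, in a harmonic trap of size $l$ whose strength may depend on time. Trap-size scaling predicts that they behave as a Tonks-Girardeau gas at large $l$. We prove this for the full many-body state, with an error $O(N^{3/2}l^{-1/2})$ uniformly in $N$.

The resulting condition $N\ll l^{1/3}$ is sharp. At fixed $N^3/l$ there is a second scaling limit, in which the excitation energies keep their Tonks-Girardeau values while the state becomes a coherent state of phonons. We determine this state for any time dependence of bounded variation. At equilibrium, its fidelity with the Tonks-Girardeau state is $\exp[-c_0N^3/(U^2l)]$, with $c_0=1024(7-8\ln2)/(81\pi^4)$.

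We also prove that at fixed $N$ the gap obeys $l\Delta_N=1-N/(8l)+o(1/l)$ for every $U$.

## I. Introduction

Cold atoms in optical lattices are described by the Bose-Hubbard (BH) model and are usually held in a trap [1]. With unit hopping and lattice spacing, the one-dimensional (1D) Hamiltonian is

$$
\mathcal H=\frac12\sum_i(b_{i+1}-b_i)^\dagger(b_{i+1}-b_i)+\frac U2\sum_i n_i(n_i-1)+\sum_i\frac{i^2}{2l^2}\,n_i, \tag{1}
$$

where $l$ is the trap size.

Campostrini and Vicari [2] argued that the large-$l$ behavior at fixed $N$ obeys a universal trap-size scaling (TSS), both at equilibrium and after changes of the trap. The scaling functions are those of the Tonks-Girardeau (TG) gas [3,4]. They derived this at $U=\infty$, where the model maps to free fermions. At finite $U$, where it is not integrable, they relied on renormalization-group arguments and on equilibrium numerics at $U=2$. They found corrections of order $l^{-1/2}$, with the unexplained exception of the gap.

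The closest rigorous results that we know concern energies and densities. Lieb, Seiringer and Yngvason [5] treated elongated continuum gases, including the TG regime. Agerskov, Reuvers and Solovej [6] obtained the first correction to the energy of the homogeneous dilute 1D continuum gas. The leading energy of the dilute 3D lattice gas is derived in Ref. [7]. Perturbation theory around the trapped TG gas is developed in Refs. [8,9]. The trapped lattice spectrum is analyzed at $U=\infty$ in Ref. [10], and numerically at finite $U$ in Ref. [11]. These works do not establish convergence of the many-body state of the BH chain, or of its dynamics, at finite $U$ and growing $N$.

Here we prove this convergence, locate the particle number at which it fails, and compute what replaces it. We compare the lattice gas with hard rods of negative length, a picture that goes back to Refs. [3,12] (see also Ref. [6]). We use the phonon operators of trapped fermions [13], and the general idea of comparing operators on different Hilbert spaces through an identification map [14]. The main new ingredient is a comparison whose error is smaller than the level spacing, although the total energy is $N^2$ times larger.

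Section II states the results. Section III maps the lattice model to hard rods, and Sec. IV takes their large-$N$ limit. Sections V and VI treat equilibrium and time-dependent traps, and Sec. VII concludes. Appendices A and B prove two lemmas. Appendix C covers anharmonic traps at fixed $N$.

## II. Trap-size scaling at growing particle number

### A. Scaling variables

We measure lengths in units of $l^{1/2}$, energies in units of $1/l$, and times in units of $l$. Set

$$
\epsilon=l^{-1/2},\qquad \beta=2\epsilon/U,\qquad \lambda=\beta N^{3/2},\qquad \delta=\epsilon N .
$$

The scattering length is $-\beta$. Multiplying the trap by $\kappa$, Eq. (1) becomes

$$
H_\kappa=T+U\epsilon^{-2}\mathcal N+\kappa V, \tag{2}
$$

$$
T=\epsilon^{-2}\sum_j(1-\cos\epsilon p_j),\qquad \mathcal N=\sum_{i<j}\delta_{x_i,x_j},\qquad V=\tfrac12|x|^2 .
$$

It acts on symmetric functions of $x\in(\epsilon\mathbb Z)^N$. We identify these with step functions, constant on the cells of side $\epsilon$ centered at lattice points. All norms are those of $L^2(\mathcal C)$, with $\mathcal C=\{y_1<\dots<y_N\}$. Thus

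$$
\|\psi\|^2=\epsilon^N\sum_{x_1\le\dots\le x_N}\omega(x)|\psi(x)|^2,\qquad \omega(x)=1\Big/\prod_i n_i!\,.
$$

We write $\operatorname{dist}(\psi,\chi)=\min_\alpha\|\psi-e^{i\alpha}\chi\|$.

The system starts in the ground state $\psi_0$ of $H_1$. It evolves into $\psi(t)$ under $H_{\kappa(t)}$, where $\kappa$ is any real function of bounded variation on $[0,t_1]$. This includes quenches, the release of the trap, and ramps on the time scale $l$.

Throughout, $U\in(0,\infty)$ is fixed. The symbol $\lesssim$ hides constants that may depend on $U$, on the protocol and on an upper bound for $\lambda$, but not on $N$ or $l$. We have $\delta\lesssim\lambda$. Since $\delta^3=\epsilon(U\lambda/2)^2$, also $\delta\to0$ when $l\to\infty$ at bounded $\lambda$.

### B. The Tonks-Girardeau gas

The TG Hamiltonian is $-\frac12\Delta+V$ on $\mathcal C$, with Dirichlet conditions. We extend its wave functions antisymmetrically when we evaluate them outside $\mathcal C$. Let $\phi_k$ be the oscillator eigenfunctions. The eigenstates $\Phi_\nu$ are the Slater determinants with occupied levels $N-j+\nu_j$, where $\nu$ is a partition with at most $N$ parts. The ground state is $\Phi_\emptyset$, and

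$$
A\equiv-\tfrac12\Delta+V-N^2/2,\qquad A\Phi_\nu=|\nu|\Phi_\nu .
$$

Let $P_m$ project onto $A\le m$. A *finite vector* is a vector in the range of some $P_m$.

The basis $\Phi_\nu$ identifies $L^2(\mathcal C)$ with a subspace of the space $\mathfrak F$ spanned by all partitions. Operators on this subspace are extended by zero when needed. By the boson-fermion correspondence [13,15], $\mathfrak F$ is the Fock space of the canonical bosons $a_n^\dagger=n^{-1/2}\sum_kc^\dagger_{k+n}c_k$, $n\ge1$. The vacuum is $\Phi_\emptyset$, and $A=\sum_n n\,a_n^\dagger a_n$.

The TG state at time $t$ is $D_t\Phi_\emptyset$, up to a phase [4], where

$$
(D_t\chi)(y)=s^{-N/2}e^{i\dot s|y|^2/2s}\chi(y/s),\qquad \ddot s+\kappa s=s^{-3}, \tag{3}
$$

with $s(0)=1$ and $\dot s(0)=0$.

### C. Results

**Theorem 1.** *There is a constant $C$, depending only on $U$, $\kappa$ and $t_1$, such that for all $N\ge1$, $l\ge1$ and $0\le t\le t_1$,*

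$$
\operatorname{dist}\big(\psi(t),D_t\Phi_\emptyset\big)\le C\,N^{3/2}l^{-1/2}.
$$

The same bound, with $2C$, then holds in trace norm for every normalized reduced density matrix. At fixed $N$ this proves the TSS of Ref. [2] for the density, its correlations, the one-particle density matrix and the momentum distribution.

To describe the next regime, let $u_n=0$ for odd $n$, and

$$
u_n=-\frac{32\sqrt2}{\pi^2(n^2-1)(n^2-9)}\quad(n\text{ even}),\qquad
i\dot\zeta_n=\frac n{s^2}\Big(\zeta_n-\frac1s\Big),\quad\zeta_n(0)=1. \tag{4}
$$

**Theorem 2.** *Let $N,l\to\infty$ with $\lambda\to\lambda_*\in[0,\infty)$.*

*(a) For each $k$, the $k$-th excitation energy of $H_1$ converges to the $k$-th eigenvalue of $A$ on $\mathfrak F$, counted with multiplicity.*

*(b) Up to a phase, $D_t^{-1}\psi(t)$ converges in norm to the coherent state in which $a_n$ has eigenvalue $z_n(t)=-\lambda_*u_n\zeta_n(t)/\sqrt n$. In particular,*

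$$
|\langle D_t\Phi_\emptyset,\psi(t)\rangle|^2\to\exp\Big[-\lambda_*^2\sum_n\frac{u_n^2}{n}|\zeta_n(t)|^2\Big]. \tag{5}
$$

*(c) At equilibrium,*

$$
|\langle\Phi_\emptyset,\psi_0\rangle|^2=\exp\Big[-c_0\frac{N^3}{U^2l}\Big]+o(1),\qquad c_0=\frac{1024\,(7-8\ln2)}{81\pi^4}\approx0.1888 .
$$

The sum in Eq. (5) is positive at every time, since $\zeta_n\to1/s$ as $n\to\infty$ by the Riemann-Lebesgue lemma. The exponent $1/3$ in the condition $N\ll l^{1/3}$ therefore cannot be improved.

**Theorem 3.** *At fixed $N$, the gap $\Delta_N$ of Eq. (1) satisfies $l\Delta_N=1-N/(8l)+o(1/l)$.*

## III. From the lattice to hard rods

Let $\sigma_j=j-(N+1)/2$, so that $|\sigma|^2\le N^3/12$. Define

$$
W(y)=\tfrac12\sum_{i<j}|y_i-y_j|,\qquad(\mathcal T_\beta\chi)(y)=\chi(y+\beta\sigma).
$$

On $\mathcal C$ we have $W=\sigma\cdot y$. The maps $\mathcal T_\beta$ form a contraction semigroup on $L^2(\mathcal C)$, with generator $G=\sigma\cdot\nabla$.

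For an ordered lattice configuration $x$, let $Q(x)$ be the cube of side $\epsilon$ centered at $x+\beta\sigma$. Let $\Gamma$ be the set of configurations with at most two particles per site. Our identification map is

$$
(J\chi)(x)=1_\Gamma(x)\,\epsilon^{-N}\int_{Q(x)}\chi, \tag{6}
$$

extended symmetrically in $x$.

**Lemma 1.** *For every symmetric $F\ge0$,*

$$
\sum_{x\text{ ordered}}\omega(x)\int_{Q(x)}F\le\int_{\mathcal C}F. \tag{7}
$$

*Hence $\|J\|\le1$. Moreover, for $\chi\in H^1_0(\mathcal C)$,*

$$
\|J\chi-\mathcal T_\beta\chi\|^2+\big(\|\chi\|^2-\|J\chi\|^2\big)+\langle J\chi,\mathcal NJ\chi\rangle\lesssim\epsilon^2\|\nabla\chi\|^2. \tag{8}
$$

*Proof.* Let $y\in Q(x)$, and let $z$ be its increasing rearrangement. Sorting permutes only coordinates with equal $x_j$. Within such a group there is, for each $j$, an index $i\ge j$ with $y_i\le z_j$. Then $z_j-\beta\sigma_j\ge y_i-\beta\sigma_i\ge x_j-\epsilon/2$. The upper bound is analogous, so $z\in Q(x)$. The cubes are disjoint, so almost every $z$ determines $x$, and it comes from at most $1/\omega(x)$ points $y$. This proves Eq. (7). Jensen's inequality gives $\|J\|\le1$.

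On cells with distinct $x_j$, $J\chi$ is the mean of $\mathcal T_\beta\chi$. The Poincaré inequality on a cube, with the dimension-independent constant $\epsilon^2/\pi^2$, bounds their contribution to Eq. (8). By Eq. (7), the remaining contributions are bounded by a multiple of $\int_{\mathcal C}n(y)|\chi|^2$, where $n(y)$ counts the gaps $y_j-y_{j-1}\le\epsilon+\beta$. Since $\chi$ vanishes at $y_j=y_{j-1}$, the 1D Poincaré inequality in each $y_j$ bounds this integral by $(\epsilon+\beta)^2\|\nabla\chi\|^2$. ∎

We measure lattice states with the norm

$$
\|\psi\|_*^2=\|\psi\|^2+N^{-2}\langle\psi,(V+\epsilon^{-2}\mathcal N)\psi\rangle\lesssim\|\psi\|^2+N^{-2}\langle\psi,H_1\psi\rangle .
$$

**Lemma 2.** *Let $\delta\le1$, and let $\lambda,|\kappa|,s,1/s,|\dot s|$ be bounded. There is a real number $c$, with $|c|\lesssim N^2$, for which*

$$
R=H_\kappa J-J\big(-\tfrac12\Delta+\kappa V-\kappa\beta W+c\big)
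$$

*satisfies, for $1\le M\le N/\epsilon$ and $\chi=P_M\chi$,*

$$
|\langle\psi,RD_t\chi\rangle|\lesssim\eta_M\,\|\psi\|_*\,\|(A+1)\chi\|, \tag{9}
$$

$$
\eta_M=\epsilon^2(N^2+M)+\epsilon^{5/2}N^{3/2}\big(N^{7/4}+M^{3/4}\big).
$$

The proof is in App. A. We will use that $\eta_M\lesssim\delta^{3/4}$ throughout this range of $M$, and that $\eta_M\lesssim\lambda^2$ at fixed $M$.

The next lemma shows that no low-energy lattice state escapes the map $J$.

**Lemma 3.** *Let $\|\psi\|=1$ and $\langle\psi,H_1\psi\rangle\lesssim N^2$. Then $\|P_{N/\epsilon}J^*\psi\|\ge1-O(\delta^{1/2})$.*

*Proof.* We have $\langle\psi,\mathcal N\psi\rangle\lesssim\delta^2$. Let $\psi_F$ be the antisymmetric lattice function that equals $\psi$ on strictly ordered configurations. A configuration with a coincidence has at most four neighbors without one. Therefore $\langle T\rangle_{\psi_F}\lesssim\langle T+\epsilon^{-2}\mathcal N\rangle_\psi\lesssim N^2$.

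Let $g$ be the multilinear interpolation of $\psi_F$. It vanishes on $\partial\mathcal C$, with $\|g\|\le1$ and $\|\nabla g\|^2+\langle g,Vg\rangle\lesssim N^2$. Its cell averages are $\prod_j[1-(1-\cos\epsilon p_j)/4]\psi_F$, so $\langle\psi_F,g\rangle\ge1-O(\delta^2)$.

Put $\chi(y)=g(y-\beta\sigma)$ on $\mathcal C+\beta\sigma$, and $\chi=0$ on the rest of $\mathcal C$. Then $\|\chi\|\le1$, $\langle\chi,A\chi\rangle\lesssim N^2$ and $\operatorname{Re}\langle\psi,J\chi\rangle\ge1-O(\delta)$. Finally, $\|(1-P_{N/\epsilon})\chi\|^2\lesssim N^2\epsilon/N=\delta$. ∎

## IV. Hard rods at large $N$

Set $\overline W=\langle\Phi_\emptyset,W\Phi_\emptyset\rangle$ and $Y=\beta(W-\overline W)$. By Lemma 2, the effective Hamiltonian at equilibrium is $A-Y$.

**Lemma 4.** $\|Y\chi\|\le\lambda\|(A+1)^{1/2}\chi\|$.

*Proof.* The measure $d\mu=\Phi_\emptyset^2\,dy$ is proportional to $e^{-S}dy$, with $S=|y|^2-2\sum_{i<j}\ln(y_j-y_i)$. On the convex set $\mathcal C$ we have $\operatorname{Hess}S\ge2$. The Bakry-Émery criterion [16] gives, for normalized $\chi=h\Phi_\emptyset$,

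$$
\int|h|^2\ln|h|^2\,d\mu\le\int|\nabla h|^2d\mu=2\langle\chi,A\chi\rangle .
$$

Let $N\ge2$, since $W=0$ otherwise. The function $Z=(W-\overline W)/|\sigma|$ is centered and 1-Lipschitz. Herbst's argument [16] gives $\int e^{rZ}d\mu\le e^{r^2/4}$ for real $r$, and hence $\int e^{Z^2/2}d\mu\le\sqrt2$. The entropy inequality now yields $\|Z\chi\|^2\le4\langle\chi,A\chi\rangle+\ln2$. It remains to use $\beta^2|\sigma|^2\le\lambda^2/12$. ∎

Let $w_n=u_n/(n^2-1)$ for even $n$, and $w_n=0$ for odd $n$. Define

$$
\mathcal W=\sum_n\sqrt n\,w_n(a_n+a_n^\dagger),\qquad\mathcal G=-[A,\mathcal W]=\sum_nn^{3/2}w_n(a_n-a_n^\dagger).
$$

**Lemma 5.** *For each finite vector $\chi$, as $N\to\infty$,*

$$
N^{-3/2}(W-\overline W)\chi\to\mathcal W\chi,\qquad N^{-3/2}G\chi\to\mathcal G\chi\qquad\text{in norm}.
$$

The proof is in App. B.

Finite vectors are analytic vectors for the field operators $\mathcal W$ and $i\mathcal G$, so they form a core. For contraction semigroups, convergence of the generators on a core of the limit implies strong convergence (the Trotter-Kato theorem [17]). Thus, when $N\to\infty$ and $\lambda\to\lambda_*$,

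$$
e^{i\dot sY}\to e^{i\dot s\lambda_*\mathcal W},\qquad\mathcal T_{\beta/s}\to e^{\lambda_*\mathcal G/s}\qquad\text{strongly}. \tag{10}
$$

Lemmas 4 and 5 also give, for all $N$,

$$
\|e^{i\dot sY}\mathcal T_{\beta/s}\Phi_\emptyset-\Phi_\emptyset\|\le|\dot s|\,\|Y\Phi_\emptyset\|+(\beta/s)\|G\Phi_\emptyset\|\lesssim\lambda. \tag{11}
$$

## V. Trapped particles at equilibrium

### A. Convergence of the spectrum

Take $\kappa=s=1$ and $\dot s=0$. Subtracting a constant of order at most $N^2$ from $H_1$, we obtain an operator $\hat H$ with

$$
\hat HJ=J(A-Y)+R .
$$

Consider a sequence with $l\to\infty$ and $\lambda\to\lambda_*$, along which either $N\to\infty$ or $N$ is fixed. The limiting Hamiltonian is $H_*=A-\lambda_*\mathcal W$ on $\mathfrak F$ in the first case, and $H_*=A$ on $L^2(\mathcal C)$ in the second.

Completing the square shows that $H_*$ is unitarily equivalent to $A$ plus a constant. Its ground state $\Omega_0$ is coherent, with amplitudes $\lambda_*w_n/\sqrt n$. By Eq. (8) and density, $\|J\chi\|\to\|\chi\|$ for every fixed $\chi$.

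**Proposition 1.** *The eigenvalues of $\hat H$ converge to those of $H_*$, with multiplicity, and $\operatorname{dist}(\psi_0,J\Omega_0)\to0$.*

*Proof.* We first show that every eigenvalue $e$ of $H_*$ is approached. Approximate an eigenvector by a finite unit vector $\chi$ with $\|(H_*-e)\chi\|\le\gamma<1$. Let $E_\perp$ be the spectral projection on $|\hat H-e|>\gamma^{1/2}$, and put $\psi=(\hat H-e)^{-1}E_\perp J\chi$. The spectral theorem gives $\|\psi\|_*\lesssim\gamma^{-1/2}$. By Lemmas 2, 4 and 5,

$$
\|E_\perp J\chi\|^2=\langle\psi,(\hat H-e)J\chi\rangle\lesssim\gamma^{1/2}+o(1). \tag{12}
$$

Apply this to an orthonormal basis of the eigenspace and let $\gamma\to0$. It follows that at least as many eigenvalues of $\hat H$ approach $e$ as its multiplicity.

Conversely, let $\psi$ be a normalized eigenvector of $\hat H$ whose eigenvalue $e$ is bounded above along the sequence. Put $\varphi=J^*\psi$ and $M=N/\epsilon$. Lemma 3 gives $\|P_M\varphi\|\to1$. For $\chi=P_M\chi$, Lemmas 2 and 4 give

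$$
|\langle\varphi,(A-e)\chi\rangle|\lesssim\|(A+1)^{1/2}\chi\|+\delta^{3/4}\|(A+1)\chi\| .
$$

If $e\to-\infty$, the choice $\chi=(A-e)^{-1}P_M\varphi$ yields $\|P_M\varphi\|^2\lesssim|e|^{-1/2}+\delta^{3/4}\to0$, a contradiction. So $e$ is bounded. For large fixed $m$, the choice $\chi=(A-e)^{-1}(P_M-P_m)\varphi$ yields

$$
\|(P_M-P_m)\varphi\|^2\lesssim m^{-1/2}+\delta^{3/4}.
$$

The rank of $P_m$ is bounded independently of $N$. Hence, along a subsequence, $e\to e_*$ and $\varphi\to\varphi_*$ in norm, with $\|\varphi_*\|=1$.

By Lemmas 2, 4 and 5, $\langle\varphi_*,(H_*-e_*)\chi\rangle=0$ for all finite $\chi$. So $\varphi_*$ is an eigenvector of $H_*$. Since $\|J\|\le1$, we also have $\|\psi-J\varphi_*\|\to0$. Orthogonal eigenvectors of $\hat H$ therefore have orthogonal limits, and there are no extra eigenvalues. ∎

This proves Theorem 2(a).

Applied to sequences with $\lambda\to0$, it also shows that $\hat H$ has exactly one eigenvalue below $1/2$ whenever $\lambda$ is smaller than some constant. Repeat Eq. (12) with $\chi=\Phi_\emptyset$, $e=0$, and $E_\perp$ the projection on the excited states. Now $\|\psi\|_*\lesssim\|E_\perp J\Phi_\emptyset\|$, and $\hat HJ\Phi_\emptyset=R\Phi_\emptyset-JY\Phi_\emptyset$. Hence $\|E_\perp J\Phi_\emptyset\|\lesssim\lambda$, and with Eq. (8),

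$$
\operatorname{dist}(\psi_0,J\Phi_\emptyset)\lesssim\lambda. \tag{13}
$$

### B. The gap at fixed $N$

The two lowest levels of $A$ are simple. Since $W$ is translation invariant, the center of mass separates in $A-Y$. For small $\beta$, the two lowest eigenvalues of $A-Y$ therefore differ by exactly one. This is the Kohn mode [18].

Let $\Phi$ be either $\Phi_\emptyset$ or $\Phi_{(1)}$. Let $e$ be the corresponding eigenvalue of $A-Y$, and $(\hat e,\psi)$ the corresponding eigenpair of $\hat H$. The argument for Eq. (13) gives $\psi=J\Phi+O(\epsilon)$. By Eq. (8), $J^*\psi=\Phi+O(\epsilon)$.

Let $(e^{(m)},\chi)$ be the corresponding eigenpair of $P_m(A-Y)P_m$. Regular perturbation theory gives $\chi=\Phi+O(\epsilon)$ and $|e^{(m)}-e|\le r_m\epsilon^2+O(\epsilon^3)$. Here $r_m$ denotes numbers that vanish as $m\to\infty$, and the $O$ terms may depend on $m$. We have the identity

$$
(\hat e-e^{(m)})\langle\psi,J\chi\rangle=\langle\psi,R\chi\rangle-\langle J^*\psi,(1-P_m)Y\chi\rangle .
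$$

The last term is at most $r_m\epsilon^2+O(\epsilon^3)$, because $(1-P_m)J^*\psi=O(\epsilon)$. By Lemma 2, $\langle\psi,R\chi\rangle=\langle\psi,R\Phi\rangle+O(\epsilon^3)$.

The contact terms of $R$, estimated in App. A, are $O(\epsilon^{5/2})$. Expanding its kinetic and potential terms, Eqs. (A5) and (A6), gives

$$
\langle\psi,R\Phi\rangle=-\frac{\epsilon^2}{24}\Big[\big\langle{\textstyle\sum_j}p_j^4\big\rangle_\Phi-\big\langle{\textstyle\sum_j}p_j^4\big\rangle_{\Phi_\emptyset}\Big]-\frac{\epsilon^2}{24}\langle\Phi,(2y\cdot\nabla+N)\Phi\rangle+o(\epsilon^2).
$$

The second scalar product vanishes by integration by parts. Since $\langle\phi_k,p^4\phi_k\rangle=(6k^2+6k+3)/4$, the bracket equals $3N$ for $\Phi_{(1)}$. Letting $\epsilon\to0$ and then $m\to\infty$, we find that the gap of $H_1$ is $1-N\epsilon^2/8+o(\epsilon^2)$. This proves Theorem 3.

The coefficient is the one that follows from the single-particle levels at $U=\infty$ [10]. The scattering length drops out because it enters only through the translation-invariant term $W$.

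## VI. Trap-size scaling in a time-dependent trap

### A. Comparison of the evolutions

We first bound $\|\psi(t)\|_*$. The lattice continuity equation gives $|d\langle V\rangle/dt|\lesssim\langle T\rangle+\langle V\rangle+N\epsilon^2$. Put

$$
\mathcal E=\langle H_\kappa\rangle+(1+\sup|\kappa|)\langle V\rangle+N^2 .
$$

Then $\mathcal E\ge\langle H_1\rangle$ and $d\mathcal E\lesssim\mathcal E\,(dt+|d\kappa|)$. Initially $\mathcal E\lesssim N^2$ by Sec. V. Gronwall's inequality gives $\|\psi(t)\|_*\lesssim1$.

Let $\chi(t)=P_m\chi(t)$ be a Lipschitz path with $\|\chi\|\le1$, for fixed $m$. Put $\xi=e^{-i\alpha(t)}JD_t\chi(t)$. By Eqs. (7) and (8), $\|\xi\|_*\lesssim1$. Using Eq. (3) and $D_t^{-1}WD_t=sW$, we can choose the real phase $\alpha$ so that

$$
(H_\kappa-i\partial_t)\xi=e^{-i\alpha}\big(RD_t\chi+JD_tg\big),\qquad g=(s^{-2}A-\kappa sY-i\partial_t)\chi .
$$

Lemma 2 gives $\frac d{dt}\|\psi-\xi\|^2\le C_m\eta_m+2\|\psi-\xi\|\,\|g\|$. Hence

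$$
\sup_t\|\psi-\xi\|\lesssim\operatorname{dist}(\psi_0,J\chi(0))+(C_m\eta_m)^{1/2}+\sup_t\|g\|. \tag{14}
$$

By Eq. (8), we may replace $J$ by $\mathcal T_\beta$ in $\xi$ at a cost $O(\delta)$. Substitution in Eq. (3) shows that, up to a phase,

$$
\mathcal T_\beta D_t=D_t\,e^{i\dot sY}\,\mathcal T_{\beta/s}. \tag{15}
$$

*Proof of Theorem 1.* The claim is trivial unless $\lambda$ is small. Take $\chi(t)=\Phi_\emptyset$. The three terms in Eq. (14) are $O(\lambda)$, by Eq. (13), Lemma 2 and Lemma 4 respectively. Equations (15) and (11) complete the proof. ∎

### B. The scaling limit at fixed $N^3/l$

*Proof of Theorem 2(b).* Let $\Omega(t)$ solve $i\partial_t\Omega=(s^{-2}A-\kappa s\lambda_*\mathcal W)\Omega$, with $\Omega(0)=\Omega_0$. It is a coherent state, with amplitudes obeying

$$
i\dot\gamma_n=s^{-2}n\gamma_n-\kappa s\lambda_*\sqrt n\,w_n,\qquad\gamma_n(0)=\lambda_*w_n/\sqrt n .
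$$

Since $w_n=O(n^{-6})$, $\Omega(t)$ is continuous in the graph norm of $A$.

Take $\chi=P_m\Omega$ in Eq. (14). As $N\to\infty$, $\eta_m\to0$, and Lemma 5 gives $g\to-\kappa s\lambda_*[\mathcal W,P_m]\Omega$. This limit tends to zero as $m\to\infty$, uniformly in $t$. Proposition 1 controls the initial error. By Eqs. (15) and (10), up to a phase,

$$
D_t^{-1}\psi(t)\to e^{i\dot s\lambda_*\mathcal W}e^{\lambda_*\mathcal G/s}\,\Omega(t).
$$

Both exponentials are displacement operators. The limit is thus coherent, with amplitudes

$$
z_n=\gamma_n+\lambda_*\sqrt n\,w_n(i\dot s-n/s).
$$

Differentiating and using $\ddot s+\kappa s=s^{-3}$, we get

$$
i\dot z_n=s^{-2}\big(nz_n+\lambda_*\sqrt n\,u_n/s\big),\qquad z_n(0)=-\lambda_*u_n/\sqrt n .
$$

This is Eq. (4). The squared overlap with the vacuum is $\exp(-\sum_n|z_n|^2)$. ∎

*Proof of Theorem 2(c).* We use the partial fractions

$$
\begin{aligned}
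\frac1{n(n^2-1)^2(n^2-9)^2}={}&\frac1{81n}+\frac{(n-1)^{-2}-(n+1)^{-2}}{256}-\frac{3[(n-1)^{-1}+(n+1)^{-1}]}{512}\\
&+\frac{(n-3)^{-2}-(n+3)^{-2}}{6912}-\frac{13[(n-3)^{-1}+(n+3)^{-1}]}{41472}.
\end{aligned}
$$

The sum over even $n\ge2$ is $(7-8\ln2)/648$. Multiplying by $2048\lambda^2/\pi^4$, with $\lambda^2=4N^3/(U^2l)$, gives the stated exponent. ∎

As an example, after the release of the trap, with $\tau=\arctan t$ and $n$ even,

$$
\zeta_n=\frac{n^2\cos\tau-in\sin\tau-e^{-in\tau}}{n^2-1}.
$$

The departure from the TG state is visible in the width of the cloud. On finite vectors, $N^{-1}\sum_jy_j^2-N/2\to(a_2+a_2^\dagger)/\sqrt2$. So the measured quantity $(s^2N)^{-1}\sum_jx_j^2-N/2$ is asymptotically Gaussian, with variance $1/2$ and mean

$$
-\frac{32\sqrt2}{15\pi^2}\,\lambda_*\operatorname{Re}\zeta_2(t).
$$

The TG mean is zero, so the shift is of the same order as the quantum fluctuations.

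## VII. Summary and conclusions

We have proved TSS for the harmonically trapped BH chain at every finite repulsion, at and off equilibrium. The error is $O(l^{-1/2})$, as anticipated in Ref. [2], with a prefactor $O(N^{3/2})$. The gap has no $l^{-1/2}$ term because of the Kohn mode.

The condition $N\ll l$ does not suffice for the many-body state to be of TG form. The relevant variable is $\lambda=2N^{3/2}/(U\sqrt l)$. At finite $\lambda$ the excitation spectrum is still that of the TG gas, but the state is the coherent state of Theorem 2. The parameters $U=2$, $N=20$, $l=10^3$, which lie in the range studied in Ref. [2], give $\lambda\approx2.8$.

We make no claim for $N\gg l^{1/3}$, where coarse-grained observables may well retain their TG form. Our dynamical results concern protocols on the time scale $l$, and do not cover the ramps at fixed microscopic rate also considered in Ref. [2]. For anharmonic traps we treat only fixed $N$.

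## Appendix A: Proof of Lemma 2

Write $\chi=D_t\tilde\chi$, where at first $\tilde\chi=P_m\tilde\chi$. Put $K=N+m$, so that $\epsilon\sqrt K\lesssim1$.

### 1. Decomposition of the remainder

Let $f(x)$ be the mean of $\chi$ over the cube centered at $x+\beta\sigma$, for any $x$. Let $\tilde J\chi$ be the symmetric function equal to $f$ on ordered configurations. Then $J\chi=1_\Gamma\tilde J\chi$.

A hop spoils the ordering of $x\in\Gamma$ only at a doubly occupied site. Reordering there gives, for ordered $x\in\Gamma$,

$$
(T+U\epsilon^{-2}\mathcal N)\tilde J\chi=\tilde JT\chi+\epsilon^{-2}\sum_{j:\,x_j=x_{j+1}}L_jf. \tag{A1}
$$

Here $L_j=U-(d_{j+1}-d_j)$ and $d_jf=[f(x+\epsilon e_j)-f(x-\epsilon e_j)]/2$. On the right, $T$ acts on continuum functions.

Thus $R$ has four parts: the terms $L_j$, the hopping between $\Gamma$ and its complement, a kinetic error, and a potential error.

### 2. Bounds from the Pauli principle

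All particles of $\chi$ lie in a one-particle space on which $\|u^{(a)}\|\lesssim K^{a/2}\|u\|$. By the 1D Sobolev inequality, $\|u^{(a)}\|_\infty^2\lesssim K^{a+1/2}\|u\|^2$. The fermion field $c(y)$, restricted to this space, therefore satisfies

$$
\|\partial^ac(y)\|^2\lesssim K^{a+1/2},\qquad\int\|\partial^ac(y)\chi\|^2dy\lesssim NK^a\|\chi\|^2 .
$$

For any fixed $C$, it follows that

$$
\int_{\mathcal C}\sum_{i\ne j}1\{|y_i-y_j|\le C\epsilon\}\,|\partial_i^a\partial_j^b\chi|^2\lesssim\epsilon NK^{a+b+1/2}\|\chi\|^2. \tag{A2}
$$

In terms of divided differences, anticommutation gives

$$
c(y_3)c(y_2)c(y_1)=\prod_{i<j}(y_j-y_i)\;c[y_1,y_2,y_3]\,c[y_1,y_2]\,c(y_1).
$$

The two divided differences have norms $O(K^{5/4})$ and $O(K^{3/4})$. If $n_3(y)$ counts the triples of diameter at most $C\epsilon$, then

$$
\int_{\mathcal C}n_3|\chi|^2\lesssim N(\epsilon\sqrt K)^8\|\chi\|^2. \tag{A3}
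$$

### 3. Contact terms

Fix a doubly occupied site, $x_j=x_{j+1}$, and put $\bar y=x_j+\beta(\sigma_j+\frac12)$. Expand $\chi$ in $(y_j,y_{j+1})$ around $(\bar y,\bar y)$. By antisymmetry, its Taylor polynomial of degree two is a combination of

$$
y_{j+1}-y_j\qquad\text{and}\qquad(y_{j+1}-\bar y)^2-(y_j-\bar y)^2 .
$$

After averaging over these two variables, the first contributes $U\beta-2\epsilon=0$ to $L_jf$. The second contributes zero by symmetry. This cancellation fixes the value of $\beta$.

The remainder is at most a constant times $\epsilon^3\sup|\nabla^3\chi|$. Here derivatives refer to the two variables, and the supremum is over a square of side $O(\epsilon)$. On such a square, $\sup|h|^2\lesssim\sum_{k\le2}\epsilon^{2k-2}\int|\nabla^kh|^2$.

Apply Jensen's inequality in the other variables and enlarge the sum to all pairs within a distance $O(\epsilon)$, which makes the integrand symmetric. Equation (7), followed by Eq. (A2) with $3\le a+b\le5$, gives

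$$
\epsilon^N\sum_{x\in\Gamma\text{ ordered}}\omega(x)\sum_{j:\,x_j=x_{j+1}}|L_jf|^2\lesssim N(\epsilon\sqrt K)^7\|\chi\|^2 .
$$

Next consider the lattice edges joining $\Gamma$ to its complement. An endpoint outside $\Gamma$ has exactly one triply occupied site, and belongs to at most six such edges. An endpoint $x\in\Gamma$ belongs to at most $4\mathcal N(x)$ of them. It also belongs to at most a constant times $n_3(y)$ of them, for every $y\in Q(x)$. By the Cauchy-Schwarz inequality and Eqs. (7) and (A3), these edges contribute at most a constant times

$$
\epsilon^{-2}\langle\psi,\mathcal N\psi\rangle^{1/2}N^{1/2}(\epsilon\sqrt K)^4\|\chi\| .
$$

Since $\langle\psi,\mathcal N\psi\rangle\le\epsilon^2N^2\|\psi\|_*^2$, the two contact contributions to $\langle\psi,R\chi\rangle$ together are bounded by a constant times

$$
\epsilon^{5/2}N^{3/2}K^{7/4}\|\psi\|_*\|\chi\|. \tag{A4}
$$

For $\tilde\chi=P_M\tilde\chi$, split $\tilde\chi$ into the pieces with $2^k\le A+1<2^{k+1}$. The sum of $(N+2^k)^{7/4}2^{-k}$ over $2^k\le M+1$ is $O(N^{7/4}+M^{3/4})$. This gives the second term of $\eta_M$.

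### 4. Kinetic term

We have

$$
\Big|T+\tfrac12\Delta+\frac{\epsilon^2}{24}\sum_jp_j^4\Big|\le\frac{\epsilon^4}{720}\sum_jp_j^6. \tag{A5}
$$

Conjugation by $D_t$ replaces $p$ by $p/s+\dot sy$. Its fourth power is a sum of operators $\phi_k\mapsto q_d(k)\phi_{k+d}$, with $|d|\le4$ and $|q_d(k)|\lesssim(k+1)^2$. The coefficient $q_0$ is a quadratic polynomial.

Consider a state $\Phi_\nu$ with $|\nu|=m$. Its diagonal matrix element differs from that of $\Phi_\emptyset$ by $O(Nm+m^2)$. For $d\ne0$, at most $|d|+2m$ particles can move by $d$ levels. The sum of $(k+1)^2$ over these particles is $O(N^2(m+1)+m^2)$.

Each $d$ maps the eigenspace $A=m$ into the eigenspace $A=m+d$. The Schur test on each eigenspace shows that the quartic term, minus its mean in $\Phi_\emptyset$, has norm $O(\epsilon^2(N^2+M))$ relative to $A+1$ on the range of $P_M$. The subtracted mean is $O(\epsilon^2N^3)$ and is included in $c$.

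For the sextic term, the sum of $(k+1)^3$ over all particles is $O(N^4+m^3)$. The same test gives the smaller relative bound $O(\epsilon^4(N^4+M^2))$.

### 5. Potential term

For $y=x+\beta\sigma+u\in Q(x)$,

$$
V(x)-\big[V(y)-\beta W(y)+\tfrac12\beta^2|\sigma|^2\big]=-x\cdot u-\tfrac12|u|^2+\beta\big[W(y)-\sigma\cdot y\big]. \tag{A6}
$$

We include $\kappa\beta^2|\sigma|^2/2$ in $c$.

The function $x\cdot u$ has zero mean on the cube, and root mean square $\epsilon|x|/\sqrt{12}$. The Poincaré inequality and Eq. (7) bound its contribution by a constant times $\epsilon^2\||x|\psi\|\,\|\nabla\chi\|$. This is $O(\epsilon^2N^2)\|\psi\|_*\|(A+1)\tilde\chi\|$.

Finally, $|u|^2\le N\epsilon^2/4$, and $0\le W(y)-\sigma\cdot y\le\epsilon\mathcal N(x)\le\epsilon N$ for $x\in\Gamma$. These terms contribute $O(\epsilon^2N)\|\psi\|\|\chi\|$. Adding all the bounds proves Eq. (9). ∎

## Appendix B: Proof of Lemma 5

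It suffices to take $\chi=\Phi_\nu$. Constants may now depend on $\nu$. Let $\rho_N=\sum_{k<N}\phi_k^2$. We use the semicircle law [19]: in the variable $y/\sqrt{2N}$, the measure $\rho_N\,dy/N$ converges, with all moments, to $d\varrho=(2/\pi)\sqrt{1-x^2}\,dx$. We first compute the matrix elements, and then show that no weight escapes to high energy.

### 1. Matrix elements

Normal order $W$ with respect to $\Phi_\emptyset$. The constant term is $\overline W$. Between two fixed partitions, only a bounded number of the other terms contribute, and they involve levels $N+O(1)$.

The two-body matrix elements are $O(\sqrt N)$. So are those of the exchange operator, because its Hilbert-Schmidt norm is half that of $[y,\Pi]$, where $\Pi$ projects on the occupied levels.

The Hartree potential is $v_N(y)=\frac12\int|y-y'|\rho_N(y')dy'$. Locally uniformly, and with at most linear growth,

$$
N^{-3/2}v_N(\sqrt{2N}x)\to v(x)=2^{-1/2}\int|x-x'|\,d\varrho(x').
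$$

For levels $a,k=N+O(1)$ with $a-k$ fixed, the oscillator algebra gives

$$
\langle\phi_a,h(y/\sqrt{2N})\phi_k\rangle\to\frac1\pi\int_0^\pi h(\cos\vartheta)\cos[(a-k)\vartheta]\,d\vartheta
$$

for polynomials $h$. By polynomial approximation and the moment bounds, this extends to the Hartree potential. Its zeroth Fourier coefficient cancels between particles and holes, and the odd ones vanish because $v$ is even.

To compute the others, write $v'(\cos\vartheta)=\sqrt2\,f(\vartheta)$, with $f=\frac12-\frac\vartheta\pi+\frac{\sin2\vartheta}{2\pi}$. For odd $m$,

$$
C_m\equiv\int_0^\pi f\cos m\vartheta\,d\vartheta=-\frac8{\pi m^2(m^2-4)} .
$$

Integration by parts gives, for even $n$,

$$
\frac1\pi\int_0^\pi v(\cos\vartheta)\cos n\vartheta\,d\vartheta=\frac{C_{n-1}-C_{n+1}}{\sqrt2\,\pi n}=-\frac{32\sqrt2}{\pi^2(n^2-1)^2(n^2-9)}=w_n .
$$

So the matrix elements of $N^{-3/2}(W-\overline W)$ converge to those of $\mathcal W$. Since $W$ is linear on $\mathcal C$ and $\Phi_\nu$ vanishes on its boundary,

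$$
G\Phi_\nu=-(A-|\nu|)W\Phi_\nu. \tag{B1}
$$

Hence the matrix elements of $N^{-3/2}G$ converge to those of $\mathcal G$.

### 2. High-energy tails

It remains to prove

$$
\lim_{m\to\infty}\limsup_{N\to\infty}N^{-3/2}\|(1-P_m)G\Phi_\nu\|=0. \tag{B2}
$$

By Eq. (B1), the same statement for $W$ then follows.

On antisymmetric functions, $G=\sum_{i<j}S(y_i,y_j)(\partial_i-\partial_j)$, with $S(y,y')=\frac12\operatorname{sgn}(y-y')$. Let $\Pi$ and $\rho$ now be the projector and the density of $\Phi_\nu$. Then $\|\rho\|_\infty\lesssim\sqrt N$, $\|\partial\Pi\|\lesssim\sqrt N$ and $\|\partial\Pi\|_{\rm HS}\lesssim N$. By Wick's theorem, $G\Phi_\nu$ is a multiple of $\Phi_\nu$ plus terms with one and with two particle-hole pairs.

*One pair.* The amplitudes are the matrix elements, from occupied to empty levels, of a direct and an exchange operator. The exchange operator is built from the kernels $S\,\partial_y\Pi(y,y')$ and $S\,\Pi(y,y')\partial_{y'}$. On the range of $\Pi$, its Hilbert-Schmidt norm is $O(N)$, which is negligible. The direct operator is $F\partial-\rho/2$, where $F(y)=\int S(y,y')\rho(y')dy'$. The term $\rho/2$ also contributes $O(N)$.

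Since $F'=\rho$, the Thomas-Reiche-Kuhn sum rule gives, for each $N'=N+O(1)$,

$$
\sum_{k<N'\le a}(a-k)\,|\langle\phi_a,F\phi_k\rangle|^2=\frac12\int\rho^2\rho_{N'}\lesssim N^2 .
$$

The derivative changes a level by one, with a coefficient $O(\sqrt N)$. Each resulting pair of levels with large $a-k$ straddles one of a bounded number of values $N'$. So the part of this term with $A>m$ has squared norm $O(N^3/m)$.

*Two pairs.* This term, $\Psi_2[S]$, is linear in the kernel $S$. For any antisymmetric kernel $r$, and $K=N+|\nu|+1$,

$$
\|\Psi_2[r]\|^2\le\|r\,(\partial-\partial')\,\Pi\otimes\Pi\|_{\rm HS}^2\lesssim N\iint r^2\,\rho_K(y)\rho_K(y')\,dy\,dy' .
$$

Let $q$ be an antisymmetric polynomial in $y/\sqrt{2N}$ and $y'/\sqrt{2N}$. The semicircle law gives

$$
\limsup_NN^{-3}\|\Psi_2[S-q]\|^2\lesssim\iint(S-q)^2\,d\varrho\,d\varrho ,
$$

which can be made arbitrarily small. The vector $\Psi_2[q]$ lies in the range of $P_m$, with $m$ depending only on $\nu$ and the degree of $q$. This proves Eq. (B2). ∎

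## Appendix C: Anharmonic traps at fixed $N$

Reference [2] also considers the potentials $(i/l)^p/p$ with even $p$, and the trap exponent $\theta=p/(p+2)$. With $\epsilon=l^{-\theta}$, the Hamiltonian multiplied by $l^{2\theta}$ is Eq. (2), with $V=\sum_jx_j^p/p$.

**Proposition 2.** *At fixed $N$, the eigenvalues of $H_1$ converge to the TG eigenvalues as $l\to\infty$. The ground state converges to the TG ground state with error $O(l^{-\theta})$. After a quench to any constant $\kappa\ge0$, the state converges at the same rate on bounded time intervals.*

*Proof.* Lemma 1 is unchanged. Use the norm $\|\psi\|_*^2=\|\psi\|^2+\epsilon^{-2}\langle\psi,\mathcal N\psi\rangle$, and compare with $-\frac12\Delta+\kappa V$, omitting $W$ and $c$.

The TG eigenfunctions and their evolutions are Schwartz functions. For these, Taylor's theorem bounds the left sides of Eqs. (A2) and (A3) by $O(\epsilon)$ and $O(\epsilon^8)$. The contact terms are therefore $O(\epsilon^{5/2})\|\psi\|_*$. The kinetic and potential errors are $O(\epsilon^2)$ and $O(\epsilon)$ in norm.

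For an eigenvector $\psi$ of bounded energy, the function $\chi$ built in Lemma 3 is bounded in the TG form domain and satisfies $\|J^*\psi-\chi\|\to0$. This form domain is compactly embedded in $L^2(\mathcal C)$, so $J^*\psi$ is precompact. The remaining steps of Proposition 1 and of Eq. (13) then apply, with $\epsilon$ in place of $\lambda$.

After the quench, energy conservation bounds $\|\psi(t)\|_*$. Let $\chi(t)$ be the TG solution and $d=\psi-J\chi$. Then $\frac d{dt}\|d\|^2\lesssim\epsilon^{5/2}+\epsilon\|d\|$, so $\|d\|=O(\epsilon)$. Finally, $\|J\chi-\chi\|=O(\epsilon)$ by Eq. (8). ∎
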